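# Landau Singularities to All Loop Orders in Three-Body Decays and in the $\Lambda_b\to J/\psi K^-p$ Reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangle singularity of a three-body decay is located by the condition $q_{\rm on}=q_{a-}$ of Bayar, Aceti, Guo and Oset. We extend this condition to diagrams with any number of loops, any topology and any real nonzero masses. At a physical-region anomalous singularity, no particle leaving the first vertex has a larger rapidity than any particle entering the last one. Hence the one-loop window for the position of the singularity holds to all orders. Together with a second inequality, this condition is also sufficient, up to equality, when the intermediate masses are free. An isolated $L$-loop anomalous singularity is at most as strong as $\delta^{L-1}\ln\delta$, where $\delta$ is the distance to it. For elastic rescattering of the three particles we find the singularities in closed form at every order, with relativistic kinematics. They extend beyond one loop if and only if $Mm_3<m_1m_2$, where $M$ is the decaying mass and particle 3 is exchanged. In $\Lambda_b\to J/\psi K^-p$, no diagram leading from a $\Lambda^*$ and a charmonium to the same charmonium and a proton is singular above the one-loop position.

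## I. Introduction

A Feynman amplitude can be singular in the physical region only when some of its lines describe a classical process in space-time [1,2]. In a three-body decay, the simplest such process beyond a threshold is the triangle: a resonance decays, and one of its products catches up with the spectator. This mechanism has been used to explain the large isospin violation in $\eta(1405)$ decays [3] and the $a_1(1420)$ peak [4]. Many other cases are reviewed in Ref. [5].

Triangle diagrams were also proposed [6] for the $P_c(4450)$ seen in $\Lambda_b\to J/\psi K^-p$ [7]. Bayar, Aceti, Guo and Oset [8] reduced the singularity condition to the equality of two momenta, $q_{\rm on}=q_{a-}$. With it they obtained, for each charmonium, the window of $\Lambda^*$ masses that gives a singularity and the window in which the singularity lies. LHCb later found three narrow peaks, $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$, and compared them with one-loop triangles [9].

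Arguments of this kind leave open what other diagrams can do. Nakamura proposed two-loop double triangles for the $P_c$ peaks and gave their kinematic conditions [10]. One-loop boxes were studied in Refs. [11,12]. Sakthivasan, Mai, Rusetsky and Döring [13] examined ladders of any length for the masses of the $K^*\bar K$–$f_0\pi$ system, and found no new singularities. Nonrelativistically, the number of successive collisions of three particles is limited by their mass ratios [14,15]. To our knowledge, there has been neither a version of the windows valid for all diagrams nor a solution of the relativistic rescattering series for general masses.

In this paper we give both. Section II treats an arbitrary diagram, Sec. III applies the result to the $\Lambda_b$ decay, and Sec. IV solves the elastic series.

Several of the tools are known. The circuit analogy for the Landau equations, the elimination of interior nodes of a network, and the majorization of diagrams below threshold are classical [16]. Convexity arguments, and the fact that internal momenta lie in the span of the external ones, appear in Ref. [17]. The elliptic modulus of Sec. IV and closely related mass angles occur in the three-body phase space of Davydychev and Delbourgo [18]. Turning repeated collisions into a rotation is the idea behind the billiard picture [15] and Darboux's porism for folded quadrilaterals [19].

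## II. Detailed analysis of the singularities of an arbitrary diagram

Let a particle of mass $M$ and momentum $P$ decay into three particles. Take any Feynman diagram for the decay, with real nonzero internal masses. We assume the final particles are stable, meaning that on-shell internal particles cannot fuse into a single one of them. Lines whose removal disconnects the diagram give ordinary resonance poles, and we absorb them into the vertices.

We use the Landau equations in the Coleman–Norton form [1,2]. At a physical-region singularity some lines are contracted. The others can be oriented, and the vertices placed at points $x_v$, so that each line $\ell$ from $u$ to $w$ obeys

$$
x_w-x_u=\alpha_\ell q_\ell,\qquad \alpha_\ell>0,\quad q_\ell^2=m_\ell^2,\quad q_\ell^0>0, \tag{1}
$$

with momentum conserved at each vertex. From now on, lines, loops and vertices refer to this reduced diagram.

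Time increases along every line, so there are no directed cycles. By energy conservation, the only vertex without incoming internal lines is the decay vertex, which we call $A$. A vertex without outgoing internal lines must emit at least two final particles. Hence there is exactly one such vertex, $C$. Every vertex lies on a directed path from $A$ to $C$.

Let $p_{23}$ and $m_{23}$ be the momentum and invariant mass of a pair emitted at $C$. The remaining particle, with mass $m_1$ and momentum $p_1$, is emitted at a vertex $B$. Setting $g_\ell=1/\alpha_\ell$, momentum conservation reads

$$
\sum_{\ell=(v,w)}g_\ell\,(x_w-x_v)=J_v . \tag{2}
$$

The sum runs over all lines attached to $v$, and $J_v$ is the external momentum entering there. These are Kirchhoff's equations with conductances $g_\ell$.

If $B=A$ or $B=C$, the network has two terminals. All momenta are then parallel, and we have a normal threshold. We call the singularity *anomalous* when $A$, $B$ and $C$ are distinct, and consider this case with $m_{23}<M-m_1$.

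We work in the rest frame of $P$, with the $z$ axis along $\vec p_{23}$ and $k=|\vec p_1|>0$. For momenta in the $(t,z)$ plane we write $q^\pm=q^0\pm q^z=me^{\pm y}$, where $y$ is the rapidity. Thus $p_1$ has rapidity $y_1<0$, and $p_{23}$ has rapidity $Y>0$, with $\sinh Y=k/m_{23}$.

**Reduction to a triangle.** For $T=A,B,C$, let $h_T(v)$ equal 1 at $T$, vanish at the other two terminals, and solve Eq. (2) with zero right-hand side at all other vertices. It is the probability that a random walk from $v$, with weights $g_\ell$, meets $T$ before the other terminals. By uniqueness of the solution with given terminal values,

$$
x_v=\sum_T h_T(v)\,x_T,\qquad h_T(v)\ge0,\qquad \sum_Th_T(v)=1 . \tag{3}
$$

For distinct terminals $S,T$, define

$$
G_{ST}=\sum_{\ell=(S,w)}g_\ell\,h_T(w)
=-\sum_{\ell=(u,w)}g_\ell\,[h_S(w)-h_S(u)]\,[h_T(w)-h_T(u)] . \tag{4}
$$

The second sum runs over all lines, and the equality follows by summation by parts. The two forms show that $G_{ST}=G_{TS}\ge0$. Moreover, $G_{AB}>0$ and $G_{BC}>0$, because directed paths from $A$ to $B$ and from $B$ to $C$ avoid the third terminal.

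Put $U=G_{AB}(x_B-x_A)$, $V=G_{AC}(x_C-x_A)$ and $W=G_{BC}(x_C-x_B)$. Inserting Eq. (3) in Eq. (2) at the terminals gives

$$
P=U+V,\qquad U=p_1+W,\qquad p_{23}=V+W . \tag{5}
$$

These are the conservation laws of a one-loop triangle with effective momenta $U,V,W$.

Since $P$ and $p_1$ are independent, Eq. (5) shows that $x_B-x_A$ and $x_C-x_A$ span the $(t,z)$ plane. By Eq. (3), all internal momenta lie in that plane. The three sides of the triangle $ABC$ are future timelike, being sums of displacements along directed paths. Call the rapidities of $AB$, $AC$ and $BC$ respectively $y_U$, $y_V$ and $y_W$.

The side $AC$ is the sum of the other two, so $y_V$ lies strictly between $y_U$ and $y_W$. The relation $U=p_1+W$ puts $y_U$ strictly between $y_1$ and $y_W$. Finally, $P=U+V$ has zero rapidity and $y_1<0$. Therefore

$$
y_1<y_U\le0<y_V<y_W . \tag{6}
$$

By Eq. (3), a line from $A$ to a vertex $w$ carries the momentum

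$$
g_\ell\,[\,h_B(w)(x_B-x_A)+h_C(w)(x_C-x_A)\,],
$$

so its rapidity lies in $[y_U,y_V]$. In the same way, every line entering $C$ has rapidity in $[y_V,y_W]$. Let $y_{\min},y_{\max}$ be the extreme rapidities of the lines leaving $A$, and $y'_{\min},y'_{\max}$ those of the lines entering $C$. We have shown that every anomalous singularity satisfies

$$
\boxed{\,y_{\max}\le y'_{\min}\,.} \tag{7}
$$

There is a second condition. Equation (5) gives

$$
M=U^++V^+=(p_1^-+W^-)\,e^{2y_U}+(p_{23}^--W^-)\,e^{2y_V}.
$$

Using $W^->0$, $y_U<y_V$, $y_U\le y_{\min}$ and $y_V\le y'_{\min}$, we obtain

$$
p_1^-\,e^{2y_{\min}}+p_{23}^-\,e^{2y'_{\min}}>M . \tag{8}
$$

Neither condition refers to the interior of the diagram.

**The windows.** Suppose that two lines, of masses $m_R$ and $\tilde m_2$, leave $A$, with $\tilde m_2$ moving towards positive $z$. Suppose also that two lines, of masses $m_2$ and $m_3$, enter $C$, with $m_2$ the slower. These need not be the observed particles. The momenta of $\tilde m_2$ and $m_2$ are those used in Ref. [8]:

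$$
q_{\rm on}=\frac{\lambda^{1/2}(M^2,m_R^2,\tilde m_2^2)}{2M},\qquad
q_{a-}=m_2\sinh\!\Big(Y-\operatorname{arsinh}\frac{p^*}{m_2}\Big). \tag{9}
$$

Here $\lambda(x,y,z)=x^2+y^2+z^2-2xy-2xz-2yz$ and $p^*=\lambda^{1/2}(m_{23}^2,m_2^2,m_3^2)/(2m_{23})$. Equation (7) becomes

$$
\boxed{\,\frac{q_{\rm on}}{\tilde m_2}\le\frac{q_{a-}}{m_2}\,.} \tag{10}
$$

The triangle, in which one particle runs directly from $A$ to $C$, attains equality. Replacing $\tilde m_2$ or $m_2$ by the heavier member of its pair only weakens Eq. (10). So the inequality always holds for the heavier members, whichever way the particles move.

Next, allow any number of lines at $A$ and $C$. Let $m_3$ be the lightest mass entering $C$, and $m_2$ the sum of the others. All these lines have positive $z$ momenta, which add up to $k$. The kinetic energy $\sqrt{m^2+p^2}-m$ decreases with $m$ and is superadditive for $p\ge0$. Hence

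$$
M\le\sqrt{m_1^2+k^2}+m_2+\sqrt{m_3^2+k^2}.
$$

This is equivalent to $p_1^0\ge[(M-m_2)^2+m_1^2-m_3^2]/[2(M-m_2)]$. With $m_{23}^2=M^2+m_1^2-2Mp_1^0$, we find

$$
(m_2+m_3)^2\le m_{23}^2\le Mm_2+\frac{Mm_3^2-m_1^2m_2}{M-m_2}. \tag{11}
$$

This is the one-loop window of Ref. [8], now valid for every diagram and every first vertex.

Return to two-body vertices, and let the heavier particle be the same at both ends, $\tilde m_2=m_2$. Then $q_{\rm on}\le q_{a-}$. As $m_{23}$ grows, $Y$ decreases and $p^*$ increases, so $q_{a-}$ decreases strictly. Also, $q_{\rm on}$ decreases with $m_R$. Comparing $q_{\rm on}$ with the threshold value of $q_{a-}$, and then with its value at $m_{23}$, gives

$$
\frac{M^2m_3+m_1^2m_2}{m_2+m_3}-m_2m_3\le m_R^2\le(M-m_2)^2,\qquad
m_2+m_3\le m_{23}\le m_\triangle . \tag{12}
$$

Here $m_\triangle$ is the solution of $q_{\rm on}=q_{a-}$. Thus the resonance window also holds to all orders, and all singularities lie between the threshold and the triangle singularity.

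**The converse.** Equations (7) and (8) cannot be improved without information on the interior masses. Take on-shell momenta $q_i$ and $q'_j$ in the $(t,z)$ plane, with sums $P$ and $p_{23}$, that satisfy both inequalities strictly. We construct a solution of Eq. (1) having them as its first and last lines.

Choose $y_V\in(y_{\max},y'_{\min})$ so close to $y'_{\min}$ that Eq. (8) still holds with $y_V$ in its place. Let $V$ have rapidity $y_V$ and $V^-=p_{23}^--\epsilon$, and define $U,W$ by Eq. (5). Then

$$
W^-=\epsilon,\qquad W^+>p_{23}^-(e^{2Y}-e^{2y_V})>0,
$$

so $W$ and $U=p_1+W$ are future timelike. As $\epsilon\to0^+$,

$$
y_W\to\infty,\qquad e^{2y_U}\to\frac{M-p_{23}^-e^{2y_V}}{p_1^-}<e^{2y_{\min}}.
$$

For small $\epsilon$ we can therefore write

$$
q_i=a_iU+b_iV,\qquad q'_j=c_jV+d_jW, \tag{13}
$$

where each of the four families of coefficients is positive and sums to 1.

Choose positive numbers with $\alpha_UU+\alpha_WW=\alpha_VV$. Put $x_B=0$, $x_A=-\alpha_UU$ and $x_C=\alpha_WW$. For small $t>0$, let the line $q_i$ end at $u_i=x_A+tq_i$, and let $q'_j$ start at $z_j=x_C-tq'_j$. Write $a\wedge b=a^0b^z-a^zb^0$ and $H=x_A\wedge V=x_C\wedge V\ne0$. Join each $u_i$ to each $z_j$ by a line with momentum

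$$
f_{ij}=\frac{b_ic_jH}{u_i\wedge z_j}\,(z_j-u_i). \tag{14}
$$

Then

$$
u_i\wedge\Big(q_i-\sum_jf_{ij}\Big)=b_iH-b_iH=0,\qquad
z_j\wedge\Big(q'_j-\sum_if_{ij}\Big)=c_jH-c_jH=0 .
$$

The two remainders can thus be carried by lines $u_i\to B$ and $B\to z_j$. Momentum conservation at $B$ follows from overall conservation.

As $t\to0$, the three kinds of new momenta tend to $b_ic_jV$, $a_iU$ and $d_jW$. For small $t$ they are therefore future timelike and have positive $\alpha_\ell$. Assigning each new line the mass of its momentum completes the construction.

**The strength.** Call a singularity *isolated* if its $\alpha_\ell$ are unique up to a common factor and the vertex functions are regular there. If the $\alpha_\ell$ are not unique, one can vary them until some vanish, so a further contracted diagram is singular at the same point.

We use Landau's result [1,20,21] for a diagram with $L$ loops and $N$ lines. Suppose the singularity is isolated, and that $\sum_\ell\alpha_\ell(dq_\ell)^2$ is nondegenerate on variations of the loop momenta with $q_\ell\cdot dq_\ell=0$. Then the nonanalytic part is a regular function times

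$$
\delta^{\beta},\qquad \beta=\tfrac12(4L-N-1), \tag{15}
$$

with an extra factor $\ln\delta$ when $\beta$ is a nonnegative integer. Here $\delta$ is a coordinate transverse to the singular surface.

The nondegeneracy holds in our case, since a nonzero vector orthogonal to a timelike one is spacelike. We may take $\delta$ to be the distance in $m_{23}$. Indeed, varying $m_{23}$ at fixed $P$ and using Eq. (2) gives $\sum_\ell\alpha_\ell q_\ell\cdot dq_\ell=(x_B-x_C)\cdot dp_1$, which is nonzero because $y_W\neq y_1$.

All momenta lie in a plane. The loop equations $\sum\pm\alpha_\ell q_\ell=0$ therefore impose at most $2L$ conditions on the $N$ numbers $\alpha_\ell$. Uniqueness requires $N\le2L+1$, and so

$$
\beta\ge L-1 . \tag{16}
$$

Among isolated anomalous singularities, only the one-loop triangle can diverge. All the others are weaker than an $S$-wave threshold cusp. This last statement does not cover singularities merging with a threshold, the situation relevant to Ref. [10]. The bounds on the position, Eqs. (7)–(12), do cover them.

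## III. Results

For $\Lambda_b\to J/\psi K^-p$, particle 1 is the kaon and $m_{23}=m_{J/\psi p}$. The numbers below follow by substitution in the formulas. In MeV we use $M=5619.6$, $m_K=493.68$ and $m_p=938.27$. For the $J/\psi$, $\chi_{c0}$, $\chi_{c1}$ and $\psi(2S)$ we use 3096.90, 3414.71, 3510.67 and 3686.10.

The first consequence needs no knowledge of the last vertex. Since $y'_{\min}\le Y$, a two-body weak vertex whose heavier product has mass $\tilde m_2$ must satisfy

$$
\frac{q_{\rm on}}{\tilde m_2}\le\frac{k}{m_{J/\psi p}} . \tag{17}
$$

The right side is largest at the $J/\psi\,p$ threshold, where it is 0.32. The left side is 0.76 for $\Lambda_b\to\Lambda_c^+D_s^{*-}$, larger for $\Lambda_c^+D_s^-$, and 0.50 for $J/\psi\,\Lambda(1520)$. These on-shell states cannot initiate an anomalous singularity anywhere in the $J/\psi\,p$ spectrum, however many rescatterings follow.

Now let the last step be $c\bar c\,p\to J/\psi\,p$. By Eq. (11), the singularity ranges in Table I of Ref. [8] hold to all orders. Only four combinations of such a range and a central $P_c$ mass [9] are compatible, and they are listed in Table I below.

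If the weak vertex produces a $\Lambda^*$ and the same charmonium, the charmonium is the heavier particle at both ends and Eq. (12) applies. The $\Lambda^*$ mass that places the triangle singularity at a peak is then the smallest mass for which any diagram is singular there.

| Peak (MeV) | Last pair | $q_{a-}$ (MeV) | Necessary range of $m_{\Lambda^*}$ (MeV) |
|---|---|---|---|
| 4311.9 | $J/\psi\,p$ | 107 | 2519–2523 |
| 4440.3 | $\chi_{c0}\,p$ | 368 | 2154–2205 |
| 4457.3 | $\chi_{c0}\,p$ | 319 | 2167–2205 |
| 4457.3 | $\chi_{c1}\,p$ | 629 | 1954–2109 |

*Table I. All-order conditions for an anomalous singularity at a $P_c$ mass, with the same charmonium at the first and last vertices.*

As a check, the lower edge in the second row agrees with the one-loop value of 2153 MeV used in Ref. [9].

For $\Lambda(1890)\chi_{c1}$, the case singled out in Ref. [8], the nominal mass gives $q_{\rm on}=743.6$ MeV. At the $\chi_{c1}p$ threshold, $q_{a-}=749.5$ MeV. The two become equal less than 0.1 MeV above that threshold. Every diagram that begins with this pair and ends with $\chi_{c1}p$ has its physical-region anomalous singularities inside that small interval.

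These statements concern real masses. For a broad $\Lambda^*$ they apply to each mass in its spectral distribution. For example, only the part of the distribution above 1954 MeV can be singular at 4457.3 MeV in the $\chi_{c1}$ mechanism.

## IV. Detailed analysis of the elastic rescattering series

We now specify the interior of the diagram and find the singularities exactly. The parent decays into $R$ and particle 2, and $R$ decays into particles 1 and 3, with

$$
m_1+m_3<m_R<M-m_2 .
$$

Then $n$ two-body collisions follow, in any order. All are elastic except possibly the last. Consecutive interactions of one pair are included in a single vertex, so successive vertices involve different pairs. The diagram has $n$ loops and $2n+1$ lines.

**An angle for each invariant mass.** The collinear states obey $\sum_im_ie^{\pm y_i}=M$. In the plane of momenta $m_i\sinh y_i$ with zero sum, they form a closed convex curve around the origin. Each condition $y_i=0$ or $y_i=y_j$ is a straight line through the origin, and so meets the curve twice.

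Consider the flow

$$
\frac{dy_1}{d\tau}=m_2m_3\sinh(y_2-y_3)\qquad\text{and cyclic permutations}. \tag{18}
$$

It preserves the curve, because $\sum_{\rm cyc}e^{\pm y_1}\sinh(y_2-y_3)=0$. It has no fixed point on the curve, so it is periodic. For $s_{23}=m_{23}^2=M^2+m_1^2-2Mm_1\cosh y_1$ it gives

$$
\frac{ds_{23}}{d\tau}=-2Mm_1m_2m_3\sinh y_1\sinh(y_2-y_3)
=\pm\tfrac12\sqrt{\lambda(M^2,m_1^2,s_{23})\,\lambda(s_{23},m_2^2,m_3^2)}\,, \tag{19}
$$

and likewise for cyclic permutations. For a pair $(ij)$ with spectator $l$, define

$$
\phi_{ij}(s)=\frac{\pi}{2\Omega}\int_{(m_i+m_j)^2}^{s}\frac{ds'}{\sqrt{\lambda(M^2,m_l^2,s')\,\lambda(s',m_i^2,m_j^2)}}\,, \tag{20}
$$

where $\Omega$ is the same integral taken up to $(M-m_l)^2$. Thus $\phi_{ij}$ runs from 0 at threshold to $\pi/2$ at the end of phase space.

By Eq. (19), each $s_{ij}$ sweeps its range four times per period. The period is therefore $8\Omega$, and $\Omega$ is the same for all three pairs. We measure length along the curve by $\pi\tau/(4\Omega)$. The curve then has length $2\pi$, and each $\phi_{ij}$ changes at unit rate.

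Let $\theta_3$ be the length of the arc $y_1\le y_3\le y_2$, and define $\theta_1,\theta_2$ by permutation. On this arc $y_1<0<y_2$. Hence $\phi_{13}$ rises monotonically from 0 at the end $y_1=y_3$, and never reaches $\pi/2$. At the other end, $y_2=y_3$, it equals $\theta_3$. The mirror arc has the same length, and the six orderings of the rapidities cover the curve. Therefore

$$
0<\theta_i<\frac\pi2,\qquad \theta_1+\theta_2+\theta_3=\pi . \tag{21}
$$

Now take the arc $0\le y_2\le y_3$, on which $y_1<0$. By Eq. (19), $s_{13}$ and $s_{23}$ both decrease with $\tau$ there, so $\phi_{13}-\phi_{23}$ is constant. Evaluating it at $y_2=y_3$ gives

$$
\phi_{23}=\phi_{13}-\theta_3 . \tag{22}
$$

In the interior of this arc, $\phi_{13}$ takes every value in $(\theta_3,\pi/2)$ exactly once.

**The singularities.** Number the vertices $0,1,\dots,n$, with vertex 0 the decay of $R$. Let $s_j$ be the squared mass of the pair at vertex $j$, and $\phi_j$ its angle. In particular, $\phi_0=\phi_{13}(m_R^2)<\pi/2$.

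We claim that, for a suitable orientation of the axis, the spectator $b$ of vertex $j$ lies to the right of that vertex and has $y_b>0$. This is true at vertex 0. Suppose it is true at vertex $j$.

Call $e$ the member of the pair that next meets $b$, and $a$ the other member. To meet $b$, particle $e$ must move along the axis with $y_e>y_b$. Momentum conservation then makes $a$ collinear too, with $y_a<0$. At the collision, $a$ lies to the left and moves to the left. Reversing the axis proves the claim at vertex $j+1$.

Between the two vertices we have $0<y_b<y_e$, so Eq. (22) gives

$$
\phi_{j+1}=\phi_j-\theta_e>0 .
$$

Conversely, if $\phi_j>\theta_e$, that arc contains exactly one state with pair mass $s_j$. It has the required spectator momentum, because $s_j$ fixes $y_b>0$. The next collision can then occur.

Suppose two different particles play the role of $e$ somewhere in the sequence. By Eq. (21), their angles add up to more than $\pi/2$, which would make $\phi_n$ negative. Hence a single particle is exchanged throughout. It is a decay product of $R$, and we label it 3.

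Thus Eq. (1) has a solution only for the ladder in which particle 3 bounces between particles 2 and 1. For this ladder a solution exists if and only if

$$
\boxed{\,\phi_n=\phi_{13}(m_R^2)-n\,\theta_3>0\,.} \tag{23}
$$

The singular variable is $m_{23}$ for odd $n$ and $m_{13}$ for even $n$. The windows are

$$
n\theta_3<\phi_{13}(m_R^2)<\frac\pi2,\qquad 0<\phi_n<\frac\pi2-n\theta_3 . \tag{24}
$$

For $n=1$ these are the condition and the windows of Ref. [8]. The largest number of loops attainable by varying $m_R$ is

$$
n_{\max}=\Big\lceil\frac{\pi}{2\theta_3}\Big\rceil-1 . \tag{25}
$$

A pair may also propagate as a resonance during a collision. The resonance moves away from the spectator, so the induction is unchanged and no new positions arise.

**The discontinuity.** To see that Eq. (23) gives actual singularities, take constant vertices. The directions of the lines fix all vertex positions up to a common scale, so the singularity is isolated. By Cutkosky's rule [21,22], its discontinuity is a nonzero constant times the integral with every line on shell:

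$$
\mathcal D_n=\int\prod_{j=0}^{n-1}d^4k_j\,\delta_+(k_j^2-\mu_j^2)\;\delta(s_0-m_R^2)\prod_{j=1}^{n}\delta_+\big((P-k_{j-1}-k_j)^2-m_3^2\big). \tag{26}
$$

Here $k_j$ and $\mu_j$ are the momentum and mass of the spectator of vertex $j$, and $s_j=(P-k_j)^2$. Write $\lambda_j=\lambda(M^2,\mu_j^2,s_j)$ and $\rho_j=\lambda(s_j,\mu_{j-1}^2,m_3^2)$.

Integrating over $k_{j-1}$ at fixed $k_j$ gives $\frac{\pi}{2\sqrt{\lambda_j}}\int ds_{j-1}$, restricted to the Dalitz plot. At fixed $s_{j-1}$, the least value of $s_j$ occurs when particle 3 is emitted towards the spectator. By Eq. (22), the restriction therefore implies

$$
\epsilon_j\equiv\phi_j-\phi_{j-1}+\theta_3\ge0,\qquad
\sum_{j=1}^n\epsilon_j=\phi_n-\phi_0+n\theta_3\equiv\eta .
$$

For $\eta<0$ the region is empty. For small $\eta>0$ the other Dalitz limits are inactive, and the region is a simplex of volume $\eta^{n-1}/(n-1)!$. Changing variables with Eq. (20), we get

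$$
\mathcal D_n=\frac{\pi}{2\sqrt{\lambda_n}}\,\Big(\prod_{j=1}^{n-1}\Omega\sqrt{\rho_j}\Big)\frac{\eta^{n-1}}{(n-1)!}\,\Theta(\eta)\,[1+O(\eta)] . \tag{27}
$$

The coefficient does not vanish, so the amplitude contains $\eta^{n-1}\ln\eta$. In particular, the bound (16) is attained.

**Closed formulas.** Define $D_0=M+m_1+m_2+m_3$ and $D_i=M+m_i-m_j-m_l$. Introduce Jacobi functions [23] with modulus $\kappa$ and quarter period $\mathcal K$, where

$$
\kappa'^2=1-\kappa^2=\frac{16Mm_1m_2m_3}{D_0D_1D_2D_3}. \tag{28}
$$

Reducing Eq. (20) to Legendre form gives $\Omega=2\mathcal K/\sqrt{D_0D_1D_2D_3}$, as in Ref. [18]. With $\operatorname{sc}=\operatorname{sn}/\operatorname{cn}$, it also gives

$$
\operatorname{sc}^2\Big(\frac{2\mathcal K}{\pi}\phi_{ij}(s)\Big)=\frac{D_iD_j}{4m_im_j}\,\frac{s-(m_i+m_j)^2}{(M-m_l)^2-s}. \tag{29}
$$

At $y_2=y_3$, $s_{13}$ equals the lower limit on $m_R^2$ in Eq. (12). The last fraction in Eq. (29) is then $m_3D_0/(m_2D_1)$. With $w=2\mathcal K\theta_3/\pi$, we obtain

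$$
\operatorname{sc}^2w=\frac{D_0D_3}{4m_1m_2},\qquad \operatorname{dn}^2w=\frac{4m_1m_2}{D_1D_2}. \tag{30}
$$

The second formula follows from $\operatorname{dn}^2=(1+\kappa'^2\operatorname{sc}^2)/(1+\operatorname{sc}^2)$ and

$$
D_1D_2-D_0D_3=4\Delta,\qquad \Delta\equiv m_1m_2-Mm_3 .
$$

Equations (23), (29) and (30) give the position of every singularity explicitly.

From $\operatorname{cn}(\mathcal K-w)=\kappa'\operatorname{sn}w/\operatorname{dn}w$ we find

$$
\frac{\operatorname{cn}^2(\mathcal K-w)}{\operatorname{cn}^2w}=\frac{Mm_3}{m_1m_2}. \tag{31}
$$

Since $\operatorname{cn}$ decreases on $[0,\mathcal K]$, this ratio is below 1 exactly when $\theta_3<\pi/4$. Hence the series has a singularity beyond one loop, for some $m_R$, if and only if

$$
\boxed{\,Mm_3<m_1m_2\,.} \tag{32}
$$

In particular, the exchanged particle must be the lightest of the three.

When Eq. (32) holds, the angle has elementary bounds:

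$$
\frac{Mm_3}{m_1m_2}<\tan^2\theta_3\le\frac{(M+m_3)^2-(m_1+m_2)^2}{4m_1m_2}. \tag{33}
$$

For the lower bound, we use the product formula with nome $0<\nu<1$ [23],

$$
\frac{\operatorname{cn}(2\mathcal Kx/\pi)}{\cos x}\propto\prod_{r\ge1}\frac{1+2\nu^{2r}\cos2x+\nu^{4r}}{1-2\nu^{2r-1}\cos2x+\nu^{4r-2}} .
$$

Each factor decreases on $(0,\pi/2)$. Comparing $x=\theta_3$ with $x=\pi/2-\theta_3$ in Eq. (31) gives the bound. For the upper bound, the incomplete elliptic integral of the first kind is convex on $[0,\pi/2]$. This gives $\theta_3\le\operatorname{am}w$, and Eq. (30) completes the argument.

The two bounds meet as $M\to m_1+m_2+m_3$, where $\theta_3$ becomes the nonrelativistic billiard angle [15]. So the nonrelativistic value of $n_{\max}$ is a sharp upper bound at all energies. Every value of $n$ occurs if $m_3$ is small enough.

The two-loop windows are rational. The duplication formula reads $\operatorname{sc}2w=2t/(1-t^2)$ with $t=\operatorname{sc}w\operatorname{dn}w$, and gives $\operatorname{sc}^22w=D_0D_1D_2D_3/(4\Delta^2)$. We also use $\operatorname{sc}(\mathcal K-u)=1/(\kappa'\operatorname{sc}u)$. With $Z=(M-m_2)^2-(m_1+m_3)^2$ and $\Delta>0$, Eq. (24) becomes

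$$
\begin{aligned}
0&<(M-m_2)^2-m_R^2<\frac{Z\Delta^2}{\Delta^2+m_1m_3D_0D_2},\\
0&<m_{13}^2-(m_1+m_3)^2<\frac{Z\Delta^2}{\Delta^2+Mm_2D_1D_3}.
\end{aligned} \tag{34}
$$

**Applications.** In $\Lambda_b\to\Lambda^*c\bar c$, proton exchange violates Eq. (32). Elastic rescattering therefore adds no anomalous singularity to the charmonium–proton spectrum beyond the triangle.

Kaon exchange satisfies Eq. (32) for charmonium masses above $Mm_K/m_p=2957$ MeV. Up to the $\psi(2S)$, Eq. (33) gives $\tan^2\theta_K>0.8$, so $\theta_K>\pi/6$ and $n_{\max}=2$. The two-loop singularity lies in the $K^-p$ mass, within the windows of Table II. These are far narrower than the $\Lambda^*$ widths, so we do not expect a visible peak.

| Charmonium | Range of $m_{\Lambda^*}$ (MeV) | Range of $m_{K^-p}-m_K-m_p$ (MeV) |
|---|---|---|
| $J/\psi$ | 2522.3–2522.7 | 0–0.24 |
| $\chi_{c1}$ | 2104.9–2108.9 | 0–2.7 |
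| $\psi(2S)$ | 1928.3–1933.5 | 0–3.7 |

*Table II. Windows of the two-loop kaon-exchange singularity, from Eq. (34).*

For $K^*\bar K\to K\bar K\pi$, kaon exchange violates Eq. (32). Only the triangle then appears in the $K\bar K$ mass, in agreement with Ref. [13]. Pion exchange satisfies Eq. (32) for $M\lesssim1.75$ GeV. It gives a two-loop singularity in the $K\pi$ mass when $M$ is just above the $K^*\bar K$ threshold.

For $D^0\bar D^0\pi^0$ just above the $D^{*0}\bar D^0$ threshold, Eq. (33) gives $0.150<\tan^2\theta_\pi<0.155$. Thus $\pi/10<\theta_\pi<\pi/8$, and the singularities continue to exactly four loops.

## V. Conclusions

Every anomalous physical-region singularity of a three-body decay reduces to an effective triangle. The one-loop equality $q_{\rm on}=q_{a-}$ thereby becomes the inequality (10), or Eq. (7) for general vertices. The one-loop window (11) holds at all orders. Conditions (7) and (8) are the best possible when only the first and last vertices are known. Isolated anomalous singularities with two or more loops are weaker than an $S$-wave threshold cusp.

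For elastic rescattering, each collision lowers the angle $\phi$ by a fixed amount. This gives the position, window and leading discontinuity at every order, together with the maximal number of loops. Singularities beyond the triangle are possible exactly when $Mm_3<m_1m_2$.

In $\Lambda_b\to J/\psi K^-p$, the kinematic ranges of Ref. [8] cannot be widened by adding loops between the same first and last pairs. Our results concern singularities on the physical boundary for real masses. They do not determine absolute rates, and they do not restrict poles generated by summing infinitely many diagrams.
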